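# Hearing the shape of a curved noncommutative torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a flat noncommutative torus does not depend on the deformation parameter $\theta$. We show that curvature makes $\theta$ audible. For every irrational $\theta$ we construct non-flat metrics on $\mathbb T^2_\theta$, with arbitrarily many free parameters, that are determined by their Laplace spectrum among all conformally flat metrics on all two tori, commutative or not. The eigenvalues alone determine the algebra, the complex modulus and the Weyl factor. In every dimension $m\ge2$, we also prove that a generic Weyl factor, together with $\theta$, is determined by the lowest eigenvalue as a function of a small flat connection.

**Contents.** 1. Introduction. 2. Variation of the spectral functionals. 3. Triangle invariants of a Weyl factor. 4. The Ray-Singer determinant as an a priori bound. 5. Determination by the spectrum. 6. Determination by the ground state energy.

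## 1. Introduction

This paper concerns the inverse spectral problem for the Laplacian $\Delta_\varphi=k^{1/2}\Delta_gk^{1/2}$ of a noncommutative torus, where $g$ is a flat metric and $k$ a Weyl factor. The direct problem has produced the Gauss-Bonnet theorem [CT], the modular curvature [CM, FK1] and a closed formula for the determinant [CM]. Lesch [Le] and Liu [Liu] organized the underlying variational calculus by divided differences. Much less is known about Kac's question [K], whether the eigenvalues determine the geometry. One hears the area [FK2], and by [CM] one hears flatness within a given conformal class. We know of no non-flat metric on an irrational torus that was shown to be spectrally determined. Here even the algebra is an unknown: $\mathbb T^2_\theta$ is an isospectral deformation [CL], and $\theta$ does not appear explicitly in any of these formulas.

The main result is Theorem 5.1. Let $\theta$ be any irrational number, let $g$ be almost any flat metric near the hexagonal one, and let $v$ be almost any self-adjoint trigonometric polynomial of trace zero and degree $D\ge6$. We construct Weyl factors with
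$$k_\varepsilon^{-1}=1+\varepsilon v+O(\varepsilon^2)$$
such that, for small $\varepsilon>0$,
$$\operatorname{Spec}(\theta',g',k')=\operatorname{Spec}(\theta,g,k_\varepsilon)\quad\Longrightarrow\quad(\theta',g',k')\text{ is isometric to }(\theta,g,k_\varepsilon).\tag{1.1}$$
No assumption of closeness or genericity is made on $(\theta',g',k')$. In particular $\theta'\equiv\pm\theta$ modulo $\mathbb Z$, and no closed orientable Riemannian surface has this spectrum. For almost every $g$, hexagonal neighborhood or not, (1.1) holds among the metrics with $g'=g$.

The parameter $\theta$ first enters the eigenvalues in their third variation, through products of Fourier coefficients around lattice triangles. We show in §3 that these products determine $\theta$ and $v$. The obstacle to an exact statement is that a competitor has infinitely many other Fourier modes with which to compensate. We remove them with a spectral invariant that vanishes to third order on the low modes and is coercive on all the others (Proposition 2.5). The Connes-Moscovici determinant formula brings every competitor into the region where this invariant can be used (§4).

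The idea of finding spectrally determined objects as extremals of spectral invariants comes from work of Marvizi-Melrose [MM] and Watanabe [W] on plane domains. The use of the determinant to control isospectral metrics is due to Osgood-Phillips-Sarnak [OPS]. Recovering a matrix from its cycle products is a classical device, see [HL].

The second result, Theorem 6.1, is not perturbative and holds in all dimensions, but it uses different data. For every $\theta$ and $g$, a residual set of Weyl factors is determined, along with $\theta$, by the germ of the ground state energy on the space of flat connections. On ordinary surfaces the ground state energies were shown in [CPS] to determine the area and the conformal class. For Floquet spectra of potentials see [ERT].

Some genericity is needed in both theorems, because the spectrum is independent of $\theta$ when $k$ is a function of one generator. We do not prove that a generic Weyl factor is determined by a single spectrum.

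## 2. Variation of the spectral functionals

### 2.1. Notations for $\mathbb T^m_\theta$

For a real skew-symmetric matrix $\theta$, the algebra $C^\infty(\mathbb T^m_\theta)$ consists of the rapidly decreasing series $v=\sum_{a\in\mathbb Z^m}v_aU^a$, with
$$U^aU^b=e^{\pi i\langle\theta a,b\rangle}U^{a+b},\qquad (U^a)^*=U^{-a},\qquad\varphi_0(v)=v_0 .$$
For $m=2$ we regard $\theta$ as a number, so that $\langle\theta a,b\rangle=\theta\,a\wedge b$.

A *metric* is a triple $(\theta,g,k)$, where $g$ is a positive quadratic form of determinant one on $\mathbb R^m$ and $k=e^h$ with $h=h^*\in C^\infty(\mathbb T^m_\theta)$. Its spectrum, with multiplicities, is that of $k^{1/2}\Delta_gk^{1/2}$ on $L^2(\varphi_0)$, where $\Delta_gU^a=g(a)U^a$.

Two metrics are *isometric* if a linear or conjugate-linear $*$-isomorphism sends $k$ to $k'$ and each $U^a$ to a multiple of $U^{La}$, where $L\in GL_m(\mathbb Z)$ and $g'\circ L=g$. Isometric metrics are isospectral. For $m=2$ they satisfy $\theta'\equiv\pm\theta\pmod{\mathbb Z}$.

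We normalize $\varphi_0(k^{-1})=1$ and write $k^{-1}=1+v$. The eigenvalue equation becomes $\Delta_g\phi=\lambda(1+v)\phi$. Put $v^a=v_aU^a$, and let $M(x,x')=\varphi_0(U^{-x}vU^{x'})$ be the matrix of $v$. The products
$$T(x_1,\dots,x_p)=M(x_1,x_2)\cdots M(x_p,x_1)=\varphi_0(v^{x_1-x_2}\cdots v^{x_p-x_1})$$
are invariant under translation of the polygon, and are conjugated when it is reversed. Set
$$\ell_a(\xi)=g(a)+2g(a,\xi),\qquad\Sigma_2=\sum_{a\ne0}\frac{|v_a|^2}{\ell_a},\qquad\Sigma_3=\sum_{a,b\ne0}\frac{\operatorname{Re}T(0,a,b)}{\ell_a\ell_b}.$$
The two series are meromorphic in $\xi\in\mathbb C^m$. We call $\{g(\xi)=0\}\subset\mathbb C^m$ the *null cone*.

**Lemma 2.1.** *If $(\rho_a)_{a\ne0}$ decreases rapidly and $\sum\rho_a/\ell_a$ vanishes on the null cone near $0$, then $\rho=0$.*

*Proof.* Take $g$-orthonormal vectors $e,f$, with $e$ not orthogonal to any of the countably many nonzero vectors $a$ and $a/g(a)-b/g(b)$. On the null line $\mathbb C(e+if)$ the functions $\ell_a$ have distinct simple zeros. Take residues. ∎

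### 2.2. A Hilbert space of perturbations

For the rest of §2 let $m=2$. Let $\mathcal W$ be the real Hilbert space of sequences $(v_a)_{a\neq0}$ with $v_{-a}=\overline{v_a}$ and
$$\|v\|^2=\sum w(a)|v_a|^2<\infty,\qquad w(a)=|a|^{-2}\log(2+|a|).$$
It is independent of $\theta$, and $\|v\|\le C\|v\|_{L^2}$.

Eliminating $\phi_0$ from the eigenvalue equation shows that the reciprocals of the nonzero eigenvalues $\lambda_j$ are the eigenvalues of
$$K(x,x')=\frac{\delta_{xx'}+M(x,x')-M(x,0)M(0,x')}{\sqrt{g(x)g(x')}},\qquad x,x'\ne0 .$$
We have $\sum_{x\ne0,-a}|x|^{-2}|x+a|^{-2}\le Cw(a)$. Hence $K$ is Hilbert-Schmidt for all $v\in\mathcal W$, and depends holomorphically on the complexified variables $(g,v)$.

Fix $g$. Let $F$ be holomorphic on a possibly disconnected neighborhood of $g(\mathbb Z^2)\cup\{\infty\}$ in the Riemann sphere, real on the real axis, and $O(\lambda^{-2})$ at infinity. We call
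$$H=\sum_{j\ge1}F(\lambda_j)$$
a *spectral functional* at $g$. It has the form $\operatorname{Tr}(K^2\tilde F(K))$, with $\tilde F$ holomorphic near the spectrum of the unperturbed $K$. So $H(\theta,g',v)$ is holomorphic and bounded on a complex neighborhood of $(g',v)=(g,0)$. **The neighborhood and the bound are independent of $\theta\in\mathbb R$.** All Taylor remainders below are therefore uniform in $\theta$.

### 2.3. Taylor expansion and divided differences

**Lemma 2.2.** *For a trigonometric polynomial $v$, the Taylor term of $H$ of degree $p\ge1$ in $v$ is*
$$\frac{(-1)^p}{p}\sum_{x_1,\dots,x_p\in\mathbb Z^2}T(x_1,\dots,x_p)\,(\lambda^pF')[g(x_1),\dots,g(x_p)],\tag{2.1}$$
*where the brackets denote a divided difference in $\lambda$. The same holds at all nearby forms $g'$.*

*Proof.* Compress $\Delta_g$ and $M$ to a finite box. For small $v$, the argument principle expresses $H(v)-H(0)$ as
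$$-\frac1{2\pi i}\oint F'(\lambda)\log\det\big(1-\lambda(\Delta_g-\lambda)^{-1}M\big)\,d\lambda ,$$
where the contour bounds a neighborhood of $g(\mathbb Z^2)\cup\{\infty\}$. Expand the logarithm and take residues. There is none at infinity, as $F'=O(\lambda^{-3})$. When the box grows, the compressions of $K$ converge in Hilbert-Schmidt norm, and the terms of (2.1) are $O(|x_1|^{-4})$. So the formula passes to the limit. ∎

Thus there is no linear term. The next two terms are $\sum e_H(a)|v_a|^2$ and $\sum c_H(a,b)T(0,a,b)$, with the $\theta$-independent coefficients
$$e_H(a)=\tfrac12\sum_x(\lambda^2F')[g(x),g(x+a)],\qquad c_H(a,b)=-\tfrac13\sum_x(\lambda^3F')[g(x),g(x+a),g(x+b)].$$
Holomorphy on $\mathcal W$ gives $|e_H|\le C_Hw$.

### 2.4. Pairs of eigenvalues

Call $g$ *nonresonant* if its three coefficients are linearly independent over $\mathbb Q$. This holds for almost every $g$. It implies that $g(x)=g(x')$ on $\mathbb Z^2$ only when $x'=\pm x$.

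For such $g$ and $n\ne0$, let $f_n$ be the functional with $F=1/(2\lambda)$ near $g(n)$ and $F=0$ elsewhere. Put
$$B(a,b)=\tfrac12\operatorname{Re}\big(T(0,a,b)+T(0,-a,-b)\big)=\operatorname{Re}(v_{-a}v_{a-b}v_b)\cos(\pi\theta\,a\wedge b).\tag{2.2}$$
Let $v$ have a given finite support and let $n$ be large. A polygon contributing to (2.1) with $p\le3$ then has exactly one vertex in $\{\pm n\}$. Therefore
$$f_n=\frac1{g(n)}+\Sigma_2(n)+g(n)\sum_{a,b}\frac{B(a,b)}{\ell_a(n)\ell_b(n)}+O(\|v\|^4).\tag{2.3}$$

**Lemma 2.3.** *Let $g$ be nonresonant, and let $\gamma$ be a quadratic form that is trace-free with respect to $g$. Suppose that*
$$-\frac{\gamma}{g^2}+\sum_a\frac{\rho_a}{\ell_a}+g\sum_{a,b}\frac{\beta(a,b)}{\ell_a\ell_b}$$
*vanishes at all large lattice points, where the sums are finite and $\beta$ is symmetric. Then $\gamma=0$, $\rho=0$, and $\beta(a,b)=0$ whenever $a\wedge b\ne0$.*

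*Proof.* The rational function vanishes identically. Multiplying by $g^2$ shows that $\gamma$ vanishes on the null cone. So $\gamma$ is a multiple of $g$, and hence is zero. Lemma 2.1 now gives $\rho=0$.

Let $a\wedge b\ne0$, and let $\xi$ solve $\ell_a=\ell_b=0$. For a lattice vector $c=ra+sb$, with $r,s\in\mathbb Q$,
$$\ell_c(\xi)=(r^2-r)g(a)+(s^2-s)g(b)+2rs\,g(a,b).$$
By nonresonance this vanishes only for $c\in\{0,a,b\}$. Multiply the last sum by $\ell_a\ell_b$ and let the variable tend to $\xi$ along generic lines. The result is $\beta(a,b)=0$. ∎

### 2.5. Resolvent traces

For an integer $d\ge2$, $\Lambda>0$ and $0<t\le1$, put
$$\Phi(\lambda)=(\lambda/\Lambda)^d(1+t\lambda)^{-d-1}.$$
Let $E_{d,t}$ be the functional with $F'=-\Phi/\lambda^2$ and $F(\infty)=0$.

**Lemma 2.4.** *Fix $g,d,\Lambda$ and let $t\to0$.*

1. *The function $R_t(g')=\sum_xF(g'(x))-\pi(\det g')^{-1/2}\int_0^\infty F$ is holomorphic and $O(t)$ on a fixed complex neighborhood of $g$ in the space of all quadratic forms.*
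2. *Uniformly in $a$, one has $e_{E_{d,t}}(a)=I(a)+O(t)w(a)$, where*
$$I(a)=\frac\pi2\int_0^1\Phi\big(s(1-s)g(a)\big)ds\ \ge\ \frac{\pi}{g(a)}\int_0^{g(a)/4}\Phi .$$
3. *For fixed $a,b$, one has $c_{E_{d,t}}(a,b)=-\frac\pi3\int(\lambda\Phi)'(q_s)\,ds+O(t)$. The integral is over the standard simplex, and $q_s=s_0s_1g(a)+s_0s_2g(b)+s_1s_2g(a-b)$.*

*Proof.* Let $\Psi$ be one of $F$, $\Phi'$, $(\lambda\Phi)''$. It is a combination of boundedly many functions $(\lambda+1/t)^{-j}$ with $j\ge2$, whose coefficients grow polynomially in $1/t$. Write these as Laplace transforms. Poisson summation gives
$$\sum_xe^{-\sigma g(x+\xi)}=\frac{\pi}{\sigma\sqrt{\det g}}+O(e^{-c/\sigma})\qquad(\sigma>0).$$
Hence, uniformly in $\xi\in\mathbb R^2$ and $q\ge0$,
$$\sum_x\Psi\big(g(x+\xi)+q\big)=\frac{\pi}{\sqrt{\det g}}\int_q^\infty\Psi+O\big(t(1+q)^{-2}\big).$$
For $\xi=0$ this is also uniform for complex forms near $g$, which gives (1).

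For (2) and (3), apply the Genocchi-Hermite formula to the divided differences and use
$$\sum_is_ig(x+x_i)=g\Big(x+\sum_is_ix_i\Big)+\sum_{i<j}s_is_jg(x_i-x_j).$$
The error in (2) is controlled by $\int_0^1(1+s(1-s)g(a))^{-2}ds\le C/g(a)$. The lower bound follows by substituting $\lambda=s(1-s)g(a)$ on $[0,\frac12]$. ∎

### 2.6. A barrier for the high modes

Let $S=S_D=(\mathbb Z^m\cap[-D,D]^m)\setminus\{0\}$. Split $\mathcal W=X\oplus Y$ into the modes in $S$ and those outside $S$. The *jet* $J(H)$ is the finite list consisting of:

- the differential at $g$ of $g'\mapsto H(\theta,g',0)$, along $\det g'=1$;
- the numbers $e_H(a)$ with $a\in S$;
- the numbers $c_H(a,b)$ with $a,b,a-b\in S$.

It is linear in $H$ and independent of $\theta$.

**Proposition 2.5.** *For nonresonant $g$ there is a spectral functional $E$ with $J(E)=0$ and $e_E(a)\ge w(a)$ for all nonzero $a\notin S$.*

*Proof.* Fix $\Lambda\ge\max_Sg$, and let $S^+=\{a:0<g(a)<16\Lambda\}$. Consider the finite-dimensional space spanned by the functions $\gamma/g^2$, the $1/\ell_a$ with $a\in S^+$, and the $g/(\ell_a\ell_b)$ with $a,b\in S$. Every linear form on this space is a finite combination of evaluations at large lattice points. By Lemma 2.3, some linear form annihilates the first and third families and takes any prescribed values on the second.

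By (2.1) and (2.3), some finite combination $E^0$ of the $f_n$ therefore has $J(E^0)=0$ and $e_{E^0}=3w$ on $S^+\setminus S$. Outside $S^+$ we only know that $e_{E^0}\ge-C_0w$.

We repair this with $E_{d,t}$. The function $\lambda\Phi(\lambda)$ is increasing, and for small $t$ its value at $2\Lambda$ is at least $\Lambda(3/2)^{d+1}$. So for $a\notin S^+$,
$$I(a)\ge\frac{\pi\Lambda(3/2)^{d+1}}{g(a)}\log\frac{g(a)}{8\Lambda}\ge c\,(3/2)^dw(a),$$
with $c$ independent of $d$. Also $I\ge0$ everywhere.

On the other hand, the jet involves $\Phi$ only on $[0,\Lambda/3]$. Lemma 2.4 gives $\limsup_{t\to0}|J(E_{d,t})|\le Cd\,3^{-d}$. Take $d$ large and then $t$ small. Then $E^0+E_{d,t}$ has quadratic coefficients at least $2w$ outside $S$, and an arbitrarily small jet.

Fix in advance finitely many functionals whose jets form a basis of the range of $J$. A small combination of them cancels the jet, and changes the quadratic coefficients by at most $w$. ∎

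## 3. Triangle invariants of a Weyl factor

### 3.1. Reconstruction from the real parts

Here $m\ge2$ and $6\le D\le\infty$. A *triangle* is a non-collinear triple of lattice points whose edges lie in $S$. A *quadrangle* is a set of four lattice points, any three of which form a triangle, and which is not a parallelogram. Its six edge vectors are distinct up to sign. We orient its four faces like the boundary of a tetrahedron. Each edge is then traversed once in each direction, so
$$\prod_{\text{faces}}T=\prod_{\text{edges}}|v_a|^2 .\tag{3.1}$$

Let $\mathbb K$ be the field generated by $i$ and the numbers $e^{\pi i\theta_{jl}}$. We say that $v$ is *generic on $S$* if $v_a\ne0$ on $S$ and the phases $v_a/|v_a|$, one for each pair $\pm a\in S$, are algebraically independent over $\mathbb K$. This condition is residual, and for finite $D$ it holds almost everywhere.

**Lemma 3.1.** *Let $v$ be generic on $S$. Suppose that $(\theta',v')$ satisfies $|v'_a|=|v_a|$ on $S$ and $\operatorname{Re}T'=\operatorname{Re}T$ on all triangles. Then a linear or conjugate-linear $*$-isomorphism sends $v^a$ to $v'^a$ for every $a\in S$.*

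*Proof.* On each triangle $T$ is not real, so exactly one of $T'=T$ and $T'=\overline T$ holds.

The alternative is the same on the four faces of a quadrangle. Otherwise (3.1) makes the product of $T$ over a proper nonempty set of faces real. Some edge occurs only once in that product, which contradicts genericity.

The alternative is then the same on all triangles. It suffices to treat finite $D$. Every triangle can be translated into $Q=\{0,\dots,D\}^m$. Take two triangles in $Q$ with a common edge. Since $|Q|>5(D+1)+6$, some point of $Q$ avoids their five edge lines and the six points that complete a parallelogram. This point forms two quadrangles with a common face, so the two triangles have the same alternative. Any two triangles of $Q$ are joined by a chain of such pairs, obtained by exchanging one vertex at a time.

Replacing $(\theta',v'_a)$ by $(-\theta',\overline{v'_a})$ if necessary, we may assume $T'=T$. Put $W_a=v^a/|v_a|$. For independent $a,b$ with $a,b,a+b\in S$, the scalar $W_aW_bW_{a+b}^*$ is the same for $v$ and for $v'$. Hence the $W_{e_j}$ and the $W'_{e_j}$ satisfy the same commutation relations, and $W_{e_j}\mapsto W'_{e_j}$ defines an isomorphism.

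The set of $a$ with $W_a\mapsto W'_a$ is closed under negation, and under addition of independent vectors within $S$. It is all of $S$, by induction on the $\ell^1$ norm. Indeed, a point off the axes is a shorter vector plus some $\pm e_j$. A point on an axis is then reached as in $je_1=((j-1)e_1+e_2)+(e_1-e_2)$. ∎

### 3.2. Reconstruction of $\theta$ from the even parts

Let $m=2$ and $D<\infty$. Formula (2.3) contains only the averages $B$ of (2.2). The following isometries, which we call *moves*, preserve $g$, $|v_a|$ and $B$:
$$(\theta,v_a)\ \mapsto\ (\theta\pm1,(-1)^{a_1a_2}v_a),\quad(-\theta,\overline{v_a}),\quad(\theta,v_{-a}),\quad(\theta,e^{i\langle a,s\rangle}v_a)\ \ (s\in\mathbb R^2).$$

**Proposition 3.2.** *Let $\theta$ be irrational, and let $v\in X$ be generic on $S$.*

1. *Suppose that $v'\in X$, that $|v'_a|=|v_a|$, and that $(\theta',v')$ has $B'=B$ on all triangles. Then a composition of moves takes $(\theta',v')$ to $(\theta,v)$.*
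2. *Fix the moduli $|v_a|$ and the phases of $v_{e_1},v_{e_2}$. The map from $\theta$ and the remaining phases to the values of $B$ on triangles is an immersion at $(\theta,v)$.*

*Proof.* For an oriented triangle $f=(0,a,b)$, write $\psi_f=\arg(v_{-a}v_{a-b}v_b)$ and $A_f=a\wedge b$. On a quadrangle, $\sum\psi_f\equiv0\pmod{2\pi}$.

(1) As $B\ne0$ on triangles, we have
$$\cos\psi'_f=r_f\cos\psi_f,\qquad r_f=\frac{\cos\pi\theta A_f}{\cos\pi\theta'A_f}\ne0 .$$
The product $\prod_{\pm,\pm}(\cos\alpha_4-\cos(\alpha_1\pm\alpha_2\pm\alpha_3))$ is a polynomial $\mathcal R$ over $\mathbb Q$ in the four cosines. It vanishes exactly when a signed sum of the (possibly complex) $\alpha_f$ lies in $2\pi\mathbb Z$. Thus on each quadrangle
$$\mathcal R(r_1\cos\psi_1,\dots,r_4\cos\psi_4)=0.\tag{3.2}$$

Consider the quadrangles
$$\{(0,0),(1,0),(0,1),(2,2)\},\qquad\{(0,0),(1,1),(3,4),(4,0)\}.$$
They share no edge vector up to sign, and each has a face with $|A_f|=1$. For one of them, the six edge phases remain algebraically independent over $\mathbb K(e^{\pi i\theta'})$. Otherwise $e^{\pi i\theta'}$ would be transcendental over $\mathbb K$, yet algebraic over each of two algebraically independent extensions of $\mathbb K$, which is impossible.

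For that quadrangle, (3.2) is an identity in all angles with sum zero.

- Taking permutations of $(0,0,\frac\pi2,-\frac\pi2)$ shows that the $r_f^2$ have a common value $r^2$.
- Take $(\frac\pi6,\frac\pi6,\frac\pi6,-\frac\pi2)$, and define $\alpha$ by $\cos\alpha=r\sqrt3/2\neq0$. Then $\cos3\alpha=0$, so $\cos^2\alpha=3/4$ and $r^2=1$.

Hence $\cos^2\pi\theta'=\cos^2\pi\theta$, and after moves $\theta'=\theta$. Now $\cos\psi'_f=\cos\psi_f$ on all triangles. Apply Lemma 3.1 to the same coefficient sequences on the commutative torus. It gives $v'_a=e^{i\langle a,s\rangle}v_{\pm a}$, with one sign for all $a$.

(2) A vector in the kernel of the differential satisfies
$$\dot\psi_f=-\pi\dot\theta\,A_f\tan(\pi\theta A_f)\cot\psi_f .$$
Summing over a quadrangle gives $\dot\theta\sum_fA_f\tan(\pi\theta A_f)\cot\psi_f=0$. The sum is a rational function over $\mathbb K$ of the edge phases. It has a pole along $\psi_1=0$, so by genericity its value is nonzero. Thus $\dot\theta=0$ and all $\dot\psi_f=0$. The variation of $\arg v_a$ is then additive on independent vectors and vanishes at $e_1,e_2$. It vanishes on $S$ by the induction of Lemma 3.1. ∎

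## 4. The Ray-Singer determinant as an a priori bound

### 4.1. The Connes-Moscovici formula

Let $m=2$. The heat trace is $\pi\varphi_0(k^{-1})t^{-1}+o(1)$, by [FK2] and the Gauss-Bonnet theorem [CT, CM]. In particular, isospectral metrics can be normalized simultaneously.

Put $\mathbf x=[\,\cdot\,,h]$, and write $\Delta_g=-\nabla_1^2-\nabla_2^2$ with $*$-derivations $\nabla_j$. The closed formula of [CM, Introduction and §4.1] reads
$$\log\det{}'\Delta_\varphi=\log\det{}'\Delta_g+\log\varphi_0(k^{-1})-\mathcal P(h),\tag{4.1}$$
$$\mathcal P(h)=\frac\pi2\sum_j\langle\kappa(\mathbf x)\nabla_jh,\nabla_jh\rangle,\qquad\kappa(s)=\frac{s\coth(s/2)-2}{s^2}\ge\frac{c}{1+|s|}.$$
Irrationality of $\theta$ is a standing convention in [CM]. The derivation uses only the symbol calculus and the trace $\varphi_0$, so these facts hold for all real $\theta$.

We also use that $\log\det'\Delta_g$, as a function on the moduli space of flat tori, tends to $-\infty$ at the cusp and attains its maximum only at the hexagonal form $g_\star$ [OPS].

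**Lemma 4.1.** *Let $\varphi_0(k^{-1})=1$. Then $\|k^{-1}-1\|_{L^2}\to0$ as $\mathcal P(h)\to0$, uniformly in $\theta$ and in $g$ in a compact set.*

*Proof.* We begin with a Nash type inequality. Let $\phi$ be self-adjoint, with support projection of trace at most $\nu\le\frac12$. Then $|\phi_a|^2\le\nu\|\phi\|_{L^2}^2$ for every $a$. At most $8R^2$ nonzero lattice points have $|a|\le R$. Splitting Parseval's sum at $R^2=1/(32\nu)$ gives
$$\|\phi\|^2_{L^2}\le C\nu\|\nabla\phi\|^2_{L^2}.\tag{4.2}$$

Let $s_0$ be a median of the spectral distribution of $h$. Fix $0<\delta<1$, and put $\nu_j=\varphi_0(1_{h>s_0+j\delta})$. Let $\chi_j$ rise smoothly from $0$ to $1$ on $[s_0+j\delta,s_0+(j+1)\delta]$, with slope at most $2/\delta$. Its divided differences satisfy $\chi_j[s,s']^2\le C\delta^{-2}\kappa(s-s')$.

The derivative of $\chi_j(h)$ is obtained from $\nabla h$ by applying this divided difference, evaluated at left and right multiplication by $h$ (cf. [Le]). Hence $\|\nabla\chi_j(h)\|_{L^2}^2\le C\delta^{-2}\mathcal P$. Now (4.2) gives $\nu_{j+1}\le C\delta^{-2}\mathcal P\,\nu_j$. The lower tail is treated in the same way. Therefore
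$$\|e^{s_0-h}-1\|^2_{L^2}\le(e^\delta-1)^2+2\sum_{j\ge1}e^{2(j+1)\delta}(C\delta^{-2}\mathcal P)^j .$$
Let $\mathcal P\to0$ and then $\delta\to0$. The left side tends to zero, and taking the trace shows that $e^{s_0}\to1$. ∎

### 4.2. Competitors with another modulus

**Lemma 4.2.** *On a neighborhood of $(g_\star,0)$ that is independent of $\theta$, there is a function $\tilde E(\theta,g,v)$ of the spectrum with $c\|v\|^2\le\tilde E\le C\|v\|^2$.*

*Proof.* Take $E_{2,t}$ at $g_\star$, with $\Lambda=1$. Since $\Phi\ge\lambda^2(1+\lambda)^{-3}$, Lemma 2.4 gives $e_{E_{2,t}}\ge c_1w$ for all small $t$, with $c_1$ independent of $t$. At $v=0$ the functional equals a constant plus $R_t(g)$. We remove this value.

The shortest vectors of $g_\star$ are $\pm n_1,\pm n_2,\pm n_3$, with $n_1+n_2+n_3=0$. The numbers $g(n_i)$ are linear coordinates on quadratic forms, and their permutations are induced by $GL_2(\mathbb Z)$. So $R_t$ is symmetric in these coordinates. It is therefore a holomorphic function $G_t$ of their power sums $p_1,p_2,p_3$, and $G_t=O(t)$ on a fixed neighborhood.

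The power sums are the values at $v=0$ of the spectral functionals $p_j=\frac12\sum_{i=1}^6\lambda_i^j$. Set
$$\tilde E=E_{2,t}-\text{const}-G_t(p_1,p_2,p_3).$$
It vanishes at $v=0$ for every nearby $g$, and it has no linear term in $v$. By Cauchy's estimates, its quadratic coefficients at $g_\star$ are at least $(c_1-O(t))w$. Fix a small $t$ and shrink the neighborhood. ∎

**Proposition 4.3.** *There is a neighborhood $\mathcal U$ of $g_\star$ with the following property. Let $k_i\to1$ in $C^\infty(\mathbb T^2_\theta)$ be normalized, and let $(\theta'_i,g'_i,k'_i)$ be isospectral to $(\theta,g,k_i)$. Assume that $g\in\mathcal U$, or that $g_i'=g$ for all $i$. Then, after passing to a subsequence and applying isometries, $g'_i\to g$ and $\|v'_i\|\to0$.*

*Proof.* If $g'_i=g$, then (4.1) gives $\mathcal P(h'_i)\to0$, and Lemma 4.1 applies. In general, put $\mathcal D(g)=\log\det'\Delta_{g_\star}-\log\det'\Delta_g\ge0$. Then
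$$\mathcal D(g'_i)+\mathcal P(h'_i)=\mathcal D(g)+o(1).$$
If $\mathcal U$ is small, a change of lattice basis brings $g'_i$ close to $g_\star$. Lemma 4.1 then places $(g'_i,v'_i)$ in the neighborhood of Lemma 4.2. Hence $\|v'_i\|\le C\|v_i\|\to0$. Any limit of $g'_i$ has the same $p_1,p_2,p_3$ as $g$, so it differs from $g$ by a permutation of the $n_i$. ∎

## 5. Determination by the spectrum

### 5.1. The main result

**Theorem 5.1.** *Let $\theta$ be irrational, $g$ nonresonant and $6\le D<\infty$. Let $v\in X$ be generic on $S_D$, as almost every $v\in X$ is. For all small $\varepsilon>0$ there are Weyl factors $k_\varepsilon\in C^\infty(\mathbb T^2_\theta)$ with*
$$k_\varepsilon^{-1}=1+\varepsilon v+y_\varepsilon,\qquad y_\varepsilon\in Y,\qquad y_\varepsilon=O(\varepsilon^2)\ \text{in }C^\infty(\mathbb T^2_\theta),$$
*such that the following hold.*

1. *Every metric $(\theta',g,k')$ isospectral to $(\theta,g,k_\varepsilon)$ is isometric to it.*
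2. *If $g\in\mathcal U$, every metric $(\theta',g',k')$ isospectral to $(\theta,g,k_\varepsilon)$ is isometric to it.*

*Here $\theta'$ ranges over all real numbers, and $k'$ over all smooth Weyl factors.*

**Remark 5.2.** In case (2), the spectrum is not that of any closed orientable Riemannian surface. Such a surface would be a torus, because the constant heat coefficient vanishes. By uniformization it would be a metric with $\theta'=0$.

The proof occupies the rest of the section. Fix $E$ as in Proposition 2.5.

### 5.2. Rescaled coordinates

Parametrize the forms near $g$ by $g_\gamma=(g+\gamma)/\sqrt{\det(g+\gamma)}$, with $\gamma$ trace-free. Let $z=(\theta',\gamma,\rho,\alpha)$, where $\rho$ is an even and $\alpha$ an odd real function on $S$. We impose $\alpha_{e_j}=\arg v_{e_j}$ for $j=1,2$. To $(\varepsilon,z)$ attach the parameter $\theta'$, the form $g_{\varepsilon^3\gamma}$, and the element $u\in X$ with
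$$u_a=\varepsilon\,(|v_a|^2+\varepsilon\rho_a)^{1/2}e^{i\alpha_a}.\tag{5.1}$$
The point $z_0=(\theta,0,0,\arg v)$ gives $(\theta,g,\varepsilon v)$.

Let $z$ be bounded, and let $y\in Y$ satisfy $\|y\|=O(\varepsilon^2)$. Since the quadratic Taylor term is diagonal, every spectral functional satisfies
$$H(\theta',g_{\varepsilon^3\gamma},u+y)=H(\theta,g,0)+\varepsilon^2\sum e_H(a)|v_a|^2+\varepsilon^3H^\sharp(z)+O(\varepsilon^4).\tag{5.2}$$
Here $H^\sharp$ depends linearly on $J(H)$, so $E^\sharp=0$. For large $n$, (2.3) gives
$$f_n^\sharp(z)=-\frac{\gamma(n)}{g(n)^2}+\sum_a\frac{\rho_a}{\ell_a(n)}+g(n)\sum_{a,b}\frac{B_z(a,b)}{\ell_a(n)\ell_b(n)},\tag{5.3}$$
where $B_z$ is formed from $\theta'$ and the coefficients $|v_a|e^{i\alpha_a}$.

By Lemma 2.3 and Proposition 3.2(2), no nonzero tangent vector at $z_0$ is annihilated by all the $df_n^\sharp$. So we can choose $\mathbf f=(f_{n_1},\dots,f_{n_N})$, with $N$ the number of coordinates of $z$, such that
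$$d\mathbf f^\sharp(z_0)\ \text{is invertible}.\tag{5.4}$$
Put $E_\mu=E+\mu\cdot\mathbf f$ for $\mu\in\mathbb R^N$.

### 5.3. Elimination of the high modes

For small $\mu$ we have $e_{E_\mu}\ge w/2$ outside $S$. Hence, for $(\mu,g',u)$ near $(0,g,0)$, the function $y\mapsto E_\mu(\theta',g',u+y)$ is uniformly convex on a small ball in $Y$. By the implicit function theorem it has a unique critical point $\mathsf y(\mu,\theta',g',u)$ there. This point is holomorphic in $(\mu,g',u)$ and is $O(\|u\|^2)$. All radii and bounds are independent of $\theta'$.

We have not claimed that spectral functionals are differentiable in $\theta'$ on all of $\mathcal W$. We need this only along $\mathsf y$.

**Lemma 5.3.** *For small $u$, the element $\mathsf y$ is smooth and is $O(\|u\|^2)$ in every $C^r$ norm. For each spectral functional $H$, the function $H(\theta',g',u+\mathsf y)$ is jointly smooth in $(\mu,\theta',g',u)$ for $(\mu,g',u)$ near $(0,g,0)$.*

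*Proof.* By (2.1), the equation for $\mathsf y$ expresses $e_{E_\mu}(b)\,\mathsf y^b$ as a series of products of at least two components $(u+\mathsf y)^a$. The coefficients of this series do not depend on $\theta'$. By induction, the Taylor term $\mathsf y_p$ of degree $p$ in $u$ is a combination of the products
$$u^{a_1}\cdots u^{a_p}=e^{\pi i\theta'\sum_{j<l}a_j\wedge a_l}\,u_{a_1}\cdots u_{a_p}\,U^{a_1+\dots+a_p},\qquad a_j\in S,$$
again with coefficients independent of $\theta'$. Thus $\mathsf y_p$ has Fourier support in $[-pD,pD]^2$. Cauchy's estimates give $\|\mathsf y_p\|\le C(C\|u\|)^p$, and the first assertion follows.

Likewise, the term of degree $p$ of $H(\theta',g',u+\mathsf y)$ is a trigonometric polynomial in $\pi\theta'$ of degree at most $p^2D^2$. It is bounded by $C(C\|u\|)^p$ for all real $\theta'$ and for complex $(\mu,g',u)$. By Bernstein's inequality, each derivative in $\theta'$ costs at most a factor $\pi p^2D^2$. So all the differentiated series converge. ∎

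With $y=\mathsf y$, the last two terms of (5.2) can therefore be written as $\varepsilon^3\hat H(\varepsilon,\mu,z)$. The function $\hat H$ is smooth up to $\varepsilon=0$, and $\hat H(0,\mu,z)=H^\sharp(z)$. Consider the equation
$$\partial_z\hat E(\varepsilon,\mu,z_0)+\mu\cdot\partial_z\hat{\mathbf f}(\varepsilon,\mu,z_0)=0 .\tag{5.5}$$
At $\varepsilon=0$ it reads $\mu\cdot d\mathbf f^\sharp(z_0)=0$. By (5.4), it has a solution $\mu=\mu(\varepsilon)=O(\varepsilon)$. We define
$$y_\varepsilon=\mathsf y(\mu(\varepsilon),\theta,g,\varepsilon v).$$
By Lemma 5.3, $1+\varepsilon v+y_\varepsilon$ is smooth, positive and invertible for small $\varepsilon$. This defines $k_\varepsilon$.

### 5.4. Proof of Theorem 5.1

Suppose that, along a sequence $\varepsilon\to0$, there are isospectral competitors $(\theta',g',k')$ as in (1) or (2) that are not isometric to $(\theta,g,k_\varepsilon)$. Write $k'^{-1}=1+v'$ and $v'=u'+y'\in X\oplus Y$. By Proposition 4.3, we may assume that $\|v'\|\to0$ and that $g'=g_{\gamma'}$ with $\gamma'\to0$.

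*Step 1: the size of the competitor.* Since $J(E)=0$,
$$E(\theta',g',v')-E(\theta,g,0)=\sum_{a\notin S}e_E(a)|y'_a|^2+O\big(|\gamma'|^2+\|y'\|\,\|v'\|^2+\|v'\|^4\big).$$
The same formula for $k_\varepsilon$ shows that the left side is $O(\varepsilon^4)$. As $e_E\ge w$ outside $S$,
$$\|y'\|\le C(\varepsilon^2+|\gamma'|+\|v'\|^2).\tag{5.6}$$

Put $r=|\gamma'|+\sum_{a\in S}\big||v'_a|^2-\varepsilon^2|v_a|^2\big|$. By Lemma 2.3, finitely many of the linear forms
$$(\gamma,\rho)\mapsto-\frac{\gamma(n)}{g(n)^2}+\sum_{a\in S}\frac{\rho_a}{\ell_a(n)}$$
have trivial common kernel. Equating the corresponding $f_n$ for the two metrics gives
$$r\le C(|\gamma'|^2+\|y'\|^2+\|v'\|^3+\varepsilon^3).$$
By (5.6) and absorption, $r\le C(\|v'\|^3+\varepsilon^3)$. Next,
$$\|v'\|^2\le C(\varepsilon^2+r)+\|y'\|^2\le C(\varepsilon^2+\|v'\|^3).$$
Consequently $\|v'\|=O(\varepsilon)$, $r=O(\varepsilon^3)$ and $\|y'\|=O(\varepsilon^2)$. After moves that bound $\theta'$ and fix the phases at $e_1,e_2$, the triple $(\theta',g',u')$ thus has bounded coordinates $z'$ in the sense of (5.1).

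*Step 2: identification of the limit.* Pass to a subsequence with $z'\to z_*$. By (5.2), $f_n^\sharp(z_*)=f_n^\sharp(z_0)$ for every large $n$. By (5.3) and Lemma 2.3, the point $z_*$ has $\gamma=0$ and $\rho=0$, and $B_{z_*}=B_{z_0}$ on all triangles.

Proposition 3.2(1) gives moves that take $z_*$ to $z_0$. Apply them to the whole sequence, followed by small translations that restore the phases at $e_1,e_2$. Then $\delta=|z'-z_0|\to0$.

*Step 3: exact equality.* Let $\mu=\mu(\varepsilon)$, $\mathsf y'=\mathsf y(\mu,\theta',g',u')$ and $\eta=\|y'-\mathsf y'\|$. Uniform convexity gives
$$E_\mu(\theta',g',u'+y')\ge E_\mu(\theta',g',u'+\mathsf y')+c\eta^2 .$$
By isospectrality, the left side is the value of $E_\mu$ at $k_\varepsilon$. By (5.5), $z_0$ is a critical point of $\hat E_\mu=\hat E+\mu\cdot\hat{\mathbf f}$. Therefore
$$c\eta^2\le\varepsilon^3\big(\hat E_\mu(\varepsilon,\mu,z_0)-\hat E_\mu(\varepsilon,\mu,z')\big)\le C\varepsilon^3\delta^2.\tag{5.7}$$

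The derivative of $\mathbf f$ along $Y$ at $u'+y$ is $O(\|y\|+\|u'\|^2)$, because there is no linear term and the quadratic term is diagonal. So this derivative is $O(\varepsilon^2)$ on the segment from $y'$ to $\mathsf y'$. Using (5.4) and isospectrality once more,
$$c\,\varepsilon^3\delta\le\varepsilon^3\big|\hat{\mathbf f}(\varepsilon,\mu,z')-\hat{\mathbf f}(\varepsilon,\mu,z_0)\big|=\big|\mathbf f(\theta',g',u'+\mathsf y')-\mathbf f(\theta',g',u'+y')\big|\le C\varepsilon^2\eta .$$
With (5.7) this gives $\delta\le C\varepsilon^{1/2}\delta$. For small $\varepsilon$ we obtain $\delta=0$, and then $\eta=0$. So, after the isometries above, $(\theta',g',k')=(\theta,g,k_\varepsilon)$. This is a contradiction. ∎

## 6. Determination by the ground state energy

### 6.1. Flat connections

Let $m\ge2$ and $\xi\in\mathbb R^m$. Twisting by the flat connection $\xi$ replaces $\Delta_g$ by the operator $U^a\mapsto g(a+\xi)U^a$. Let $\lambda_0(\xi)$ be the lowest eigenvalue of the resulting $\Delta_\varphi$.

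**Theorem 6.1.** *Let $m\ge2$, and let $\theta$ and $g$ be arbitrary. There is a residual set of Weyl factors $k\in C^\infty(\mathbb T^m_\theta)$ with the following property. Every metric $(\theta',g',k')$ with $\lambda'_0(\xi)=\lambda_0(\xi)$ for all small $\xi$ is isometric to $(\theta,g,k)$.*

**Lemma 6.2.** *The germ of $\lambda_0$ determines $g$ and $\varphi_0(k^{-1})$. After normalization, it determines all $|v_a|$ and the restriction of $\Sigma_3$ to the null cone.*

*Proof.* First assume $\varphi_0(k^{-1})=1$. The simple eigenvalue $\lambda_0$ is holomorphic near $\xi=0$. Eliminating the nonzero modes from the eigenvalue equation gives
$$g(\xi)=\lambda_0+\lambda_0^2\sum_a\frac{|v_a|^2}{g(a+\xi)-\lambda_0}+\lambda_0^3\sum_{a,b}\frac{T(0,a,b)}{(g(a+\xi)-\lambda_0)(g(b+\xi)-\lambda_0)}+\cdots .$$
So $\lambda_0$ is $g$ times a holomorphic unit with value one at the origin. Without the normalization, its quadratic term is $g/\varphi_0(k^{-1})$. This gives the first claim, since $\det g=1$.

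Modulo $\lambda_0^2$ we have $g(a+\xi)-\lambda_0\equiv\ell_a$. Hence, as germs,
$$g\equiv\lambda_0+\lambda_0^2\Sigma_2+\lambda_0^3\Sigma_3\pmod{\lambda_0^4}.$$
This determines $\Sigma_2$ on the null cone, and so all $|v_a|$ by Lemma 2.1. Then $\Sigma_2$ is known everywhere, and the congruence determines $\Sigma_3$ on the cone near $0$. Continue meromorphically along each null line. ∎

### 6.2. Testing one triangle

Call $(\theta',v')$ a *companion* of $(\theta,v)$ if $|v'_a|=|v_a|$ for all $a$ and $\Sigma'_3=\Sigma_3$ on the null cone.

**Lemma 6.3.** *Let $a,b\in\mathbb Z^m$ be independent. For a dense set of $v$, every companion satisfies $\operatorname{Re}T'(0,a,b)=\operatorname{Re}T(0,a,b)$.*

*Proof.* Start with a trigonometric polynomial with $v_av_bv_{a-b}\ne0$. We add small nonzero modes at $\pm P_0,\pm P_1,\pm P_2$, where
$$P_0=P,\qquad P_1=P+a,\qquad P_2=P+b .$$
The vector $P\in\mathbb Za+\mathbb Zb$ is large and will be chosen below. Indices are taken modulo $3$.

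Identify the plane of $a,b$ with $\mathbb C$ by a $g$-orthonormal basis $e,f$. On the null line $\xi=\frac s2(e+if)$, we have $\ell_c=c(\bar c+s)$ for $c$ in this plane. For large $P$, the only denominator of $\Sigma_3$ that vanishes at $s=-\overline{P_i}$ is $\ell_{P_i}$. The only decompositions of $P_i$ into two modes are $P_j+(P_i-P_j)$ with $j\neq i$.

For a companion, let $d^\pm_{ij}=\operatorname{Re}(T'-T)(0,\pm P_i,\pm P_j)$. This is symmetric in $i,j$. Equality of the residues at $s=-\overline{P_i}$ reads
$$\sum_{j\ne i}\Big(\frac{d^+_{ij}}{\omega_{ij}}+\frac{d^-_{ij}}{\overline{\omega_{ij}}}\Big)=0,\qquad\omega_{ij}=P_j\overline{(P_j-P_i)} .$$
With the symmetric weights $N_{ij}=|P_iP_j(P_i-P_j)|^2$, the real and imaginary parts become
$$\sum_{j\ne i}\frac{d^+_{ij}+d^-_{ij}}{N_{ij}}\operatorname{Re}\omega_{ij}=0,\qquad\sum_{j\ne i}\frac{d^+_{ij}-d^-_{ij}}{N_{ij}}\operatorname{Im}\omega_{ij}=0 .$$

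The first system has determinant $\prod_i\operatorname{Re}\omega_{i,i+1}+\prod_i\operatorname{Re}\omega_{i,i-1}$. This polynomial in $P$ is not zero: when $0$ is the circumcenter of the $P_i$, one has $\operatorname{Re}\omega_{ij}=\frac12|P_i-P_j|^2$. Choose a large $P$ at which the determinant and all $\operatorname{Im}\omega_{ij}$ are nonzero. Then $d^-=-d^+$. As $\operatorname{Im}\omega_{ij}$ is antisymmetric, the second system says that
$$d^+_{i,i+1}\operatorname{Im}\omega_{i,i+1}/N_{i,i+1}\quad\text{is independent of }i.\tag{6.1}$$

The numbers $\operatorname{Im}\omega_{i,i+1}$ are proportional to the barycentric coordinates of $0$, which lies outside the triangle $P_0P_1P_2$. So two of them have opposite signs. Choose the phases of the new modes so that $T(0,P_i,P_{i+1})>0$ for these two indices. As $|T'|=|T|$, both corresponding $d^+_{i,i+1}$ are nonpositive. By (6.1), $d^+=0$.

Thus $T'=T>0$ on these two triangles, and $\operatorname{Re}T'=\operatorname{Re}T$ on the third. The identity
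$$\prod_iT(0,P_i,P_{i+1})=T(0,a,b)\prod_i|v_{P_i}|^2$$
finishes the proof. ∎

### 6.3. Proof of Theorem 6.1

By scaling, it suffices to work in the Baire space of normalized Weyl factors. For independent $a,b$ and $j\ge1$, let $Z(a,b,j)$ be the set of $v$ that have a companion with
$$|\operatorname{Re}(T'-T)(0,a,b)|\ge1/j .$$

This set is closed. Indeed, the entries of $\theta'$ matter only modulo $2$. The companions of a $C^\infty$-convergent sequence have uniformly rapidly decreasing coefficients, so a subsequence converges to a companion of the limit. By Lemma 6.3, $Z(a,b,j)$ has empty interior.

Hence the $v$ that lie in no $Z(a,b,j)$ and are generic on $\mathbb Z^m\setminus\{0\}$ form a residual set. Let $v$ be in this set, and let $(\theta',g',k')$ have the same germ $\lambda_0$. By Lemma 6.2, $g'=g$ and $(\theta',v')$ is a companion. So $\operatorname{Re}T'=\operatorname{Re}T$ on all triangles. Lemma 3.1 with $D=\infty$ provides the isometry. ∎
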